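\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\N{\mathcal{N}}
\def\vm{\vec{m}}
\def\vxi{\vec{\xi}}
\def\va{\vec{\alpha}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Spectral correspondence and the $OK$ condition]{Direct proofs of the relative spectral correspondence and of the $OK$ criterion for the Deligne--Simpson problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

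\begin{abstract}
We give short, independent proofs of the two main theorems of Lee--Lee on parabolic Higgs bundles. For the relative spectral correspondence, we write the spectral sheaf as the cokernel of a single map of vector bundles, and find that the correspondence is an isomorphism for all eigenvalues. For the sufficiency of the $OK$ condition in the Deligne--Simpson problem, conjectured by Balasubramanian--Distler--Donagi, we construct a scalar differential equation one coefficient at a time. This argument works in every genus and uses neither spectral curves, non-abelian Hodge theory, middle convolution nor quivers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Overview}
The spectral correspondence \cite{BNR} turns a Higgs bundle on a curve into a sheaf on a surface. Diaconescu--Donagi--Pantev \cite{DDP} extended it to parabolic Higgs bundles whose residues have generic eigenvalues, by blowing up the surface at those eigenvalues. Lee and Lee \cite{LL25} allowed the eigenvalues to vary and collide, and obtained a closed embedding of relative moduli spaces. They then combined linear systems on the blown-up surfaces with tame non-abelian Hodge theory to prove a conjecture of Balasubramanian--Distler--Donagi \cite{BDD} on the Deligne--Simpson problem.

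In this article we prove both theorems directly, without using any result of \cite{LL25} or \cite{DDP}. The proofs occupy Sections \ref{sec:spectral} and \ref{sec:DSP}, and either can be read without the other. Notation is collected in Section \ref{sec:notation}.

\subsection{Relative spectral correspondence}
Let $S\to\N$ be the family of holomorphic symplectic surfaces of \cite{LL25}, with exceptional divisors $\Xi_{i,j}$; it is recalled in Section \ref{sec:surfaces}. Let $\Sigma(\vm)$ be the class of the compact curves that meet each $\Xi_{i,j}$ with multiplicity $m_{i,j}$. Given a rational divisor $\beta$ and a relatively ample divisor $A$ on the compactified family, twisted stability of pure dimension one sheaves is defined by the slope
\[
\chi^\beta(\F)/(c_1(\F)\cdot A),\qquad \chi^\beta(\F):=\chi(\F)+c_1(\F)\cdot\beta .
\]

\begin{theorem}[Relative spectral correspondence]\label{thm:A}
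Fix $\vm$, a degree $d$ and weights $\va$, and put $c=d+r(1-g)$. Let $\beta=\sum(\alpha_{i,j}+N)\Xi_{i,j}$, where $N$ is determined by $c+\sum(\alpha_{i,j}+N)m_{i,j}=0$. For every $A$, there is an isomorphism $Q$ over $\N$ between
\begin{enumerate}
\item the stack of $\va$-semistable $\vxi$-parabolic Higgs bundles of type $\vm$ and degree $d$, and
\item the stack of $\beta$-twisted $A$-semistable pure dimension one sheaves with compact support in the fibers of $S$, of class $\Sigma(\vm)$ and Euler characteristic $c$.
\end{enumerate}
It matches stable objects, and it matches characteristic polynomials with Fitting supports. In particular, the relative coarse moduli spaces are isomorphic.
\end{theorem}

In \cite[Theorem 1.2]{LL25}, the correspondence is shown to be a closed embedding, and an isomorphism for generic $\vxi$; it is used in that form in \cite{LL26}. Theorem \ref{thm:A} also answers \cite[Question 1.1]{LL25}, which asks for an isomorphism everywhere. Our normalization of $\beta$ is compared with theirs in Remark \ref{rem:parameters}.

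The earlier proof transports a filtered sheaf through one blow-up at a time, and then appeals to the properness of the Hitchin map. We replace this by the formula \eqref{eq:Q}, which makes sense over any base. The idea of testing a sheaf against the line bundles $\O(\Xi_{i,1}+\dots+\Xi_{i,j})$ comes from the McKay correspondence and from tilting theory \cite{KV,VdB}. The McKay correspondence was applied to parabolic Higgs bundles by Groechenig \cite{Gro}; see also the orbifold construction of \cite{CDDP}. None of these results is needed below.

\subsection{Multiplicative Deligne--Simpson problem}
Let $C_1,\dots,C_n\subset GL_r(\C)$ be conjugacy classes, and take $X\in C_i$. For each eigenvalue $\lambda$ and each $k\ge1$, record the pair
\[
\bigl(\lambda,\ \dim\ker(X-\lambda)^k-\dim\ker(X-\lambda)^{k-1}\bigr)
\]
if its second entry is nonzero. Call these pairs $(\lambda_{i,j},m_{i,j})$, ordered so that $P^i=(m_{i,j})_j$ is a partition of $r$. Thus $P^i$ is the union of the conjugates of the Jordan partitions of $X$.

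The classes are \emph{multiplicatively generic} if, for $0<k<r$, no choice of $k$ eigenvalues of each $C_i$, counted with multiplicity, has total product $1$.\footnote{The bound on $k$ is misprinted as $n$ in \cite{LL25}, where the condition is used, as here, to force irreducibility.} The \emph{$OK$ condition} is the vanishing of $H^1(C,L_\mu)$ for $\mu=2,\dots,r$, where
\[
L_\mu:=K_C(D)^{\otimes\mu}\Bigl(-\sum_i\gamma_{P^i}(\mu)\,p_i\Bigr).
\]
By Serre duality, it amounts to the following:
\begin{itemize}
\item for $g=0$, the inequalities $\sum_i\gamma_{P^i}(\mu)<(n-2)\mu+2$ for $\mu=2,\dots,r$;
\item for $g=1$ and $r\geq 2$, that some $P^i$ differs from $(r)$;
\item for $g\ge2$, no condition.
\end{itemize}

\begin{theorem}[Sufficiency of the $OK$ condition]\label{thm:B}
Suppose that $C_1,\dots,C_n$ are multiplicatively generic, that $\prod_i\det C_i=1$, and that the $OK$ condition holds. Then there are $T_i\in C_i$ and $A_k,B_k\in GL_r(\C)$, with no common proper nonzero invariant subspace, such that
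\begin{equation}\label{eq:DSP}
\prod_{k=1}^gA_kB_kA_k^{-1}B_k^{-1}\cdot T_1\cdots T_n=\mathrm{Id}.
\end{equation}
\end{theorem}

For $g=0$ this is \cite[Theorem 1.11]{LL25}, and for $g>0$ it is the higher genus theorem of \cite[Section 5.4]{LL25}; see also \cite{HLRV}. More general criteria in genus zero are due to Kostov \cite{Kos04} and to Crawley-Boevey and Shaw \cite{CB04,CBS}. The latter criterion is now known to be necessary \cite{CBH,Shu,Hen}. These criteria rest on middle convolution and quiver representations, and to apply them one must still pass from the $OK$ inequalities to a reduction algorithm or a root condition. Simpson \cite{Sim} gave a Higgs bundle construction in the range where middle convolution does not lower the rank.

We look instead for one differential equation of order $r$ with prescribed local forms. Once its first $\mu-1$ coefficients are chosen, the obstruction to choosing the next lies in $H^1(C,L_\mu)$. So the $OK$ condition says exactly that all the obstruction spaces after the first are zero. The first obstruction is the Fuchs relation. We satisfy it by adding at most one apparent singularity and applying an automorphism of $\C$.

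The closest earlier work is that of Oshima \cite{Osh}. The local forms at the punctures are his generalized Riemann schemes. In genus zero and without the apparent singularity, Proposition \ref{prop:ODE} is his interpolation argument \cite[Section 8.1]{Osh}, and the $OK$ inequalities say that his integers $N_\nu(\mathbf m)$ are non-negative. Lemma \ref{lem:perturb} is the implicit function argument used by Kostov \cite{Kos04}, who also noted that genericity produces a primitive root of unity \cite{Kos00}. Galois conjugation of character varieties appears in \cite{HRV}. Our contribution is to identify Oshima's inequalities with the $OK$ condition, and to show that one apparent singularity then suffices for all generic classes in every genus.

\subsection{Notations}\label{sec:notation}
\begin{itemize}
\item $C$ is a smooth projective complex curve of genus $g$, and $D=p_1+\dots+p_n$ is a reduced divisor with $n\ge1$.
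\item $\vm$ is a collection of partitions $P^i=(m_{i,1}\ge\dots\ge m_{i,\ell(i)})$ of $r$.
\item (Level function) For a partition $P=(m_j)$ of $r$, $\gamma_P(\mu)$ is the least $k$ such that the first $k$ columns of the Young diagram contain at least $\mu$ boxes. Thus $\gamma_P(1)=1$, $\gamma_P(r)=m_1$, and
\begin{equation}\label{eq:level}
k\ge\gamma_P(\mu)\iff\sum_j\max(m_j-k,0)\le r-\mu .
\end{equation}
\item $\N$ is the space of tuples $\vxi=(\xi_{i,j})$ with $\sum m_{i,j}\xi_{i,j}=0$.
\item A \emph{$\vxi$-parabolic Higgs bundle} of type $\vm$ is a vector bundle $E$ with a map $\Phi:E\to E\otimes K_C(D)$ and flags $E|_{p_i}=E^0_{p_i}\supset\dots\supset E^{\ell(i)}_{p_i}=0$. We require $\dim E^{j-1}_{p_i}/E^j_{p_i}=m_{i,j}$ and $(\operatorname{res}_{p_i}\Phi-\xi_{i,j})E^{j-1}_{p_i}\subset E^j_{p_i}$.
\item The weights are rational numbers $0\le\alpha_{i,1}<\dots<\alpha_{i,\ell(i)}<1$. Stability is tested on $\Phi$-invariant subbundles with their induced flags, using the slope $(\chi(E)+\sum\alpha_{i,j}m_{i,j})/\rk E$.
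\end{itemize}

\section{Relative spectral correspondence}\label{sec:spectral}

\subsection{Family of surfaces}\label{sec:surfaces}
We work over a scheme $T$ of finite type over $\N$. Let $M=\mathrm{Tot}(K_C(D))\times T$, with tautological section $y$ and projection $\pi:M\to C\times T$. For each $i$, blow up in turn the sections $y=\xi_{i,1},\dots,y=\xi_{i,\ell(i)}$ of the strict transform of $\pi^{-1}(p_i)$. At each stage this strict transform is again an affine line over $T$.

Let $b:Z\to M$ be the result and put $f=\pi b$. Let $F_i$ be the final strict transform of $\pi^{-1}(p_i)$, and let $\Xi_{i,j}$ be the total transform of the $(i,j)$-th exceptional divisor. Set
\[
S=Z\setminus\bigcup_iF_i,\qquad \Delta_{i,j}=\Xi_{i,1}+\dots+\Xi_{i,j},\qquad\Delta_{i,0}=0 .
\]
The family is compactified by adding a section at infinity $C_\infty$, which our sheaves never meet. On each fiber, the $\Xi_{i,j}$ are mutually orthogonal and have self-intersection $-1$.

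Most of our arguments are local on $C\times T$. Near $p=p_i$ we drop the index $i$, choose a coordinate $x$, and trivialize $K_C(D)$ by $dx/x$. By construction,
\begin{equation}\label{eq:basic}
\operatorname{div}(x)=F+\Delta_\ell,\qquad y-\xi_j\text{ is a section of $\O(-\Xi_j)$ with no zero on $F$.}
\end{equation}

\begin{lem}\label{lem:coh}
\begin{enumerate}
\item $Rb_*\O(\Delta_a-\Delta_j)=\O_M$ for $a\ge j$.
\item $Rf_*\O_{\Xi_j}(\Delta_a-\Delta_{j-1})$ is zero for $a\ge j$. For $a<j$ it is a line bundle on $p\times T$ in degree $0$, computed by restricting to the section $\Xi_j\cap F$.
\item If $T$ is a point and $Y\subset f^{-1}(p)$ is a projective subscheme, then $H^1(\O_Y(\Delta_a-\Delta_j))=0$ for all $a,j$.
\end{enumerate}
\end{lem}

\begin{proof}
Under a single blow-up with exceptional divisor $\Xi$, both $\O$ and $\O(\Xi)$ have derived direct image $\O$. The projection formula now gives (1). It also reduces (2) to the cohomology of a line bundle on the $j$-th exceptional $\mathbb P^1$-bundle, of degree $-1$ if $a\ge j$ and of degree $0$ if $a<j$.

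The map $b$ has fibers of dimension at most one and sends $Y$ to a finite set. So for (3) it suffices to show that $R^1b_*\O(\Delta_a-\Delta_j)=0$. This holds for $j\le a$ by (1). For $j>a$, use induction and the sequence
\[
0\to\O(\Delta_a-\Delta_j)\to\O(\Delta_a-\Delta_{j-1})\to\O_{\Xi_j}(\Delta_a-\Delta_{j-1})\to0 .
\]
By (2) and \eqref{eq:basic}, the last term has $H^1=0$, and its $H^0$ is spanned by the image of $\prod_{a<k<j}(y-\xi_k)$.
\end{proof}

\begin{lem}\label{lem:zero}
Let $T$ be a point and let $\G$ be a coherent sheaf on $S$ with compact support. If $Rf_*\G(-\Delta_{i,j})=0$ for all $i,j$, then $\G=0$.
\end{lem}

\begin{proof}
The support does not dominate $C$, so $c_1(\G)$ is a combination of the $\Xi_{i,j}$. Since $c_1(\G)\cdot\Xi_{i,j}=\chi(\G(-\Delta_{i,j-1}))-\chi(\G(-\Delta_{i,j}))=0$, we get $c_1(\G)=0$. Hence $\G$ has finite length, equal to $\chi(\G)=0$.
\end{proof}

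\subsection{Construction of the morphism $Q$}
Let $(E,\Phi)$ be a family of $\vxi$-parabolic Higgs bundles over $T$. Here the multiplicities $m_{i,j}\ge0$ may be arbitrary. Near $p$, let $E_j\subset E$ consist of the sections whose value at $p$ lies in $E^j_p$. Then $E_0=E$, $E_\ell=xE$ and $(\Phi-\xi_j)E_{j-1}\subset E_j$. Modify $f^*E$ along each fiber $f^{-1}(p)$ by taking the following sums in $f^*E(\Delta_\ell)$:
\[
W=\sum_{j=0}^{\ell}f^*E_j(\Delta_j),\qquad W'=\sum_{j=1}^{\ell}f^*E_{j-1}(\Delta_j).
\]
The operator $y-\Phi=(y-\xi_j)-(\Phi-\xi_j)$ maps $f^*E_{j-1}(\Delta_j)$ into $f^*E_{j-1}(\Delta_{j-1})+f^*E_j(\Delta_j)$. We can therefore define
\begin{equation}\label{eq:Q}
Q(E):=\operatorname{coker}\bigl(y-\Phi:\ W'\otimes f^*K_C(D)^{-1}\longrightarrow W\bigr).
\end{equation}

Choose a local splitting $E=\bigoplus_kV_k$ such that $E_j=\bigoplus_{k\le j}xV_k\oplus\bigoplus_{k>j}V_k$. Since $x\O(\Delta_\ell)\subset\O$, we find
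\begin{equation}\label{eq:split}
W=\bigoplus_kf^*V_k(\Delta_{k-1}),\qquad W'=\bigoplus_kf^*V_k(\Delta_k).
\end{equation}
In particular, $W$ and $W'$ are vector bundles. Modulo $x$, the matrix of $\Phi$ is block triangular with diagonal blocks $\xi_k$. So \eqref{eq:basic} shows that
\begin{equation}\label{eq:tri}
\text{along $F$, the map in \eqref{eq:Q} is block triangular with invertible diagonal blocks.}
\end{equation}

\begin{prop}\label{prop:Q}
\begin{enumerate}
\item The sheaf $\F=Q(E)$ is flat over $T$, and its formation commutes with base change. Its support is proper over $T$ and lies in $S$. Its fibers are pure of dimension one and of class $\Sigma(\vm)$, with Fitting support defined by $\det(y-\Phi)$.
\item The inclusions $f^*E_j(\Delta_j)\subset W$ induce isomorphisms $E_j\cong Rf_*\F(-\Delta_j)$, under which $\Phi$ is multiplication by $y$. In particular, $\chi(\F)=\chi(E)$ on each fiber.
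\item If $T$ is a point and $E'\subset E$ is an invariant subbundle with the induced flags, then $Q(E')\subset Q(E)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The map in \eqref{eq:Q} is injective on every fiber over $T$. This gives flatness, base change and purity. By \eqref{eq:split}, its determinant is a section of $f^*K_C(D)^{\otimes r}(-\sum m_{i,j}\Xi_{i,j})$. The zero locus lies in the union of the exceptional divisors and the preimage of the usual spectral curve, so it is proper. It misses the $F_i$ by \eqref{eq:tri}.

(2) By Lemma \ref{lem:coh}(1), $Rb_*\F$ is the cokernel of $y-\Phi$ on $\pi^*E$. Its direct image under $\pi$ is $E$, with $y$ acting as $\Phi$. This is the case $j=0$.

For $j\ge1$, the cone $K_j$ of $\F(-\Delta_j)\to\F(-\Delta_{j-1})$ is $[W'\to W]\otimes\O_{\Xi_j}(-\Delta_{j-1})$. By Lemma \ref{lem:coh}(2) and \eqref{eq:split},
\[
Rf_*K_j=\Bigl[\,\bigoplus_{k<j}V_k|_p\longrightarrow\bigoplus_{k\le j}V_k|_p\,\Bigr]
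\]
in degrees $-1$ and $0$. The differential is the corresponding part of the matrix of \eqref{eq:Q}, evaluated on $\Xi_j\cap F$. By \eqref{eq:tri}, the inclusion of $V_j|_p$ in degree $0$ is a quasi-isomorphism.

By induction, $Rf_*\F(-\Delta_{j-1})=E_{j-1}$. The resulting map $E_{j-1}\to Rf_*K_j=V_j|_p$ is the restriction map on $V_j$, and it kills $E_j$, which factors through $\F(-\Delta_j)$. So it is surjective with kernel $E_j$. The long exact sequence completes the induction.

(3) Choose the splitting compatibly with $E'$. Then $W$ and $W'$ take $0\to E'\to E\to E/E'\to0$ to exact sequences. Apply the snake lemma, noting that the map in \eqref{eq:Q} is injective for $E/E'$.
\end{proof}

\subsection{The inverse morphism}
We call a compactly supported sheaf $\F$ on a fiber of $S$ \emph{admissible} if every $Rf_*\F(-\Delta_{i,j})$ is a vector bundle in degree $0$.

\begin{prop}\label{prop:inverse}
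The functor $Q$ is an equivalence from families of $\vxi$-parabolic Higgs bundles of type $\vm$ to flat families, with proper support, of admissible pure sheaves of class $\Sigma(\vm)$.
\end{prop}

\begin{proof}
Given such a family $\F$, put $E_j=f_*\F(-\Delta_j)$. By base change these are vector bundles. The maps $E_j\to E_{j-1}$ are injective on each fiber over $T$, so they are injective with flat cokernels. The cokernels have length $\Sigma(\vm)\cdot\Xi_j=m_j$ on each fiber. Since $\Delta_\ell=f^*p$ on $S$, we have $E_\ell=xE_0$.

Multiplication by $y$ defines a Higgs field $\Phi$ on $E=E_0$, and $(\Phi-\xi_j)E_{j-1}\subset E_j$ by \eqref{eq:basic}. So $E$ is a family of $\vxi$-parabolic Higgs bundles. By Proposition \ref{prop:Q}(2), this construction is left inverse to $Q$.

It remains to give a natural isomorphism $Q(E)\to\F$. The evaluation maps $\mathrm{ev}_j:f^*E_j(\Delta_j)\to\F$ are compatible with the inclusions among the $E_j$ and with multiplication by $x$. Hence the map $W\to\F$ given by $\mathrm{ev}_{k-1}$ on the $k$-th summand of \eqref{eq:split} restricts to $\mathrm{ev}_j$ on every $f^*E_j(\Delta_j)$. It is therefore independent of the splitting, and globally defined. It kills the image of $y-\Phi$, because $\Phi$ is multiplication by $y$.

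We obtain a map $u:Q(E)\to\F$ that induces an isomorphism on every $Rf_*(\,\cdot\,(-\Delta_j))$. By flatness, we may assume that $T$ is a point when checking that $u$ is an isomorphism. Let $\mathcal I$ be the image of $u$. Then $R^1f_*\mathcal I(-\Delta_j)=0$, since $\mathcal I$ is a quotient of $Q(E)$. The injection $f_*\mathcal I(-\Delta_j)\to f_*\F(-\Delta_j)$ is also surjective. So $Q(E)$, $\mathcal I$ and $\F$ have the same twisted direct images, and Lemma \ref{lem:zero} shows that $\ker u$ and $\operatorname{coker}u$ vanish.
\end{proof}

\subsection{Stability}
Now $T$ is a point. By the choice of $N$, a sheaf $\F$ with our invariants has $\chi^\beta(\F)=0$. So it is semistable if and only if $\chi^\beta\le0$ on all its subsheaves, whatever $A$ is.

For $0\le t<1$, put $\Delta(t)=\sum_{\alpha_{i,j}\le t}\Xi_{i,j}$. If $\G$ has compact support in $S$, then $\sum_jc_1(\G)\cdot\Xi_{i,j}=\rk f_*\G$ for each $i$. Therefore
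\begin{equation}\label{eq:average}
\chi^\beta(\G)=\int_0^1\chi\bigl(\G(-\Delta(t))\bigr)\,dt+n(N+1)\rk f_*\G .
\end{equation}
Near $p$, each of $\Delta_1,\dots,\Delta_\ell$ equals $\Delta(t)$ on an interval of positive length. The twist by $\Delta_\ell=f^*p$ is locally isomorphic to the twist by $\Delta_0$.

\begin{prop}\label{prop:stab}
A $\vxi$-parabolic Higgs bundle $E$ of type $\vm$ and degree $d$ is (semi)stable if and only if $Q(E)$ is.
\end{prop}

\begin{proof}
Let $E'\subset E$ be an invariant subbundle, with induced multiplicities $m'_{i,j}$. By Proposition \ref{prop:Q},
\[
\chi^\beta(Q(E'))=\chi(E')+\sum\alpha_{i,j}m'_{i,j}+nN\rk E' .
\]
So $E$ is (semi)stable if and only if none of the subsheaves $Q(E')$ violates the (semi)stability of $Q(E)$.

Now let $\G\subset Q(E)$ be any subsheaf, and let $E'\subset E$ be the saturation of $f_*\G$, which is invariant. Then $f_*\G(-\Delta(t))\subset f_*Q(E')(-\Delta(t))$, with torsion quotient, and $R^1f_*\G(-\Delta(t))$ is torsion. So \eqref{eq:average} gives $\chi^\beta(\G)\le\chi^\beta(Q(E'))$. This proves the assertion on semistability.

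If $E$ is stable and $\chi^\beta(\G)=0$, then $E'$ is $0$ or $E$, and both of these torsion sheaves vanish for every $t$. Lemma \ref{lem:zero} then gives $\G=0$ or $Q(E)/\G=0$.
\end{proof}

\begin{prop}\label{prop:adm}
Every semistable sheaf $\F$ with the invariants of Theorem \ref{thm:A} is admissible.
\end{prop}

\begin{proof}
Away from $D$, the sheaf $\F$ is pure and finite over $C$, so there is nothing to prove. Let $Y$ be the fiber over $p$ of the scheme-theoretic support of $\F$.

Suppose that $f_*\F(-\Delta_j)$ has a nonzero section killed by $x$. It generates a subsheaf $\G\subset\F$ such that $\G(-\Delta_j)\cong\O_{Y'}$ for some $Y'\subset Y$. By Lemma \ref{lem:coh}(3), $H^1(\G(-\Delta_k))=0$ for all $k$, while $H^0(\G(-\Delta_j))\ne0$. Then \eqref{eq:average} gives $\chi^\beta(\G)>0$, contradicting semistability.

Suppose that $R^1f_*\F(-\Delta_j)$ is nonzero at $p$. Since $R^1f_*$ is right exact, $H^1(\F(-\Delta_j)|_Y)\ne0$. Serre duality on $Y$ gives a nonzero map $\F(-\Delta_j)\to\omega_Y$. Write its image as $\G(-\Delta_j)$. Then $H^1(\G(-\Delta_j))\ne0$ by duality, while for all $k$
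\[
H^0(\G(-\Delta_k))\subset H^0(\omega_Y(\Delta_j-\Delta_k))=H^1(\O_Y(\Delta_k-\Delta_j))^*=0 .
\]
So $\chi^\beta(\G)<0$, and the kernel of $\F\to\G$ destabilizes $\F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Propositions \ref{prop:inverse}, \ref{prop:stab} and \ref{prop:adm}, $Q$ is an equivalence between (semi)stable families over every $T$. Proposition \ref{prop:Q} gives the compatibility with base change, the numerical invariants and the Fitting supports.
\end{proof}

\begin{rem}[Other stability parameters]\label{rem:parameters}
In \cite{LL25}, $N$ is large and $A=\kappa f^*D+\lambda C_\infty-\sum\kappa_{i,j}\Xi_{i,j}$ with $\kappa$ large. On compact curves in $S$, this $A$ is numerically $\sum(\kappa-\kappa_{i,j})\Xi_{i,j}$. Let $u$ be the twisted slope of the sheaves under consideration. Replacing $\beta$ by $\beta-uA$ does not affect stability. It gives our normalized class for the weights $\alpha_{i,j}+u\kappa_{i,j}$, up to an immaterial common shift at each point. For fixed $N$, we have $u\to0$ as $\kappa\to\infty$. So if there are no strictly $\va$-semistable objects, Theorem \ref{thm:A} also holds with these parameters for $\kappa\gg0$.

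Otherwise, one should use the normalized $\beta$, or an equivalent class $\beta+uA$, whose coefficients are positive and increasing for $u\gg0$. Some such adjustment is necessary. Take $n=3$, $\Phi=0$ and weights $(0,\frac13)$ at each point. Let $E'$ and $E''$ be line bundles with multiplicities $(1,0)$ and $(0,1)$ at every point, with $\deg E'=\deg E''+1$. Then $E'\oplus E''$ is semistable, and the two spectral sheaves have the same $\chi^\beta$. Their $A$-degrees differ, since ampleness forces $\kappa_{i,1}>\kappa_{i,2}$. Their direct sum is thus unstable unless $\chi^\beta=0$.
\end{rem}

\section{The $OK$ condition and the Deligne--Simpson problem}\label{sec:DSP}

\subsection{Local behaviors}
Fix numbers $s_{i,j}$ with $\exp(2\pi\sqrt{-1}\,s_{i,j})=\lambda_{i,j}$, a point $q\notin D$, and $\epsilon\in\{0,1\}$, with $\epsilon=0$ if $r=1$. Differential operators of order $r$ are considered up to left multiplication by a nonzero meromorphic function.

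\begin{definition}
Let $z\in C$, with local coordinate $t$. A \emph{model} at $z$ is a germ of an operator $\Lambda$ of the following form.
\begin{enumerate}
\item If $z=p_i$, drop the index $i$ and put $\vartheta=t\,\partial_t$. Then $\Lambda$ is a convergent series
\[
\Lambda=Q_0(\vartheta)+\sum_{k\ge1}t^kQ_k(\vartheta)R_k(\vartheta),\qquad
Q_k(s):=\prod_j\ \prod_{0\le\nu<m_j-k}(s-s_j-\nu),
\]
where the $R_k$ are polynomials with $\deg Q_kR_k<r$. Note that $\deg Q_0=r$, and that $Q_k=1$ for $k\ge m_1$.
\item If $z=q$ and $\epsilon=1$, then $\Lambda=(\partial_t-t^{-1})\Lambda_1+t\,h$. Here $h$ is a holomorphic function, and $\Lambda_1$ is a monic operator of order $r-1$ in $\partial_t$ with holomorphic coefficients.
\item Otherwise, $\Lambda$ is monic of order $r$ in $\partial_t$, with holomorphic coefficients.
\end{enumerate}
\end{definition}

We use the Gerstenhaber--Hesselink theorem (see \cite[Section 2]{CB04}): a matrix $X'$ lies in the closure of the conjugacy class of $X$ if and only if $\rk(X'-\lambda)^k\le\rk(X-\lambda)^k$ for all $\lambda$ and $k$.

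\begin{lem}\label{lem:monodromy}
A model at $p_i$ has monodromy in $\overline{C_i}$. A model at any other point has trivial monodromy.
\end{lem}

\begin{proof}
At $p_i$, suppose first that the $s_j$ are pairwise incongruent modulo $\Z$. The series $t^{s_j}\sum_{a\ge0}c_at^a$ is a solution if and only if, for all $a\geq0$,
\[
Q_0(s_j+a)\,c_a+\sum_{k=1}^a(Q_kR_k)(s_j+a-k)\,c_{a-k}=0 .
\]
For $a<m_j$ all coefficients of this equation vanish, and for $a\ge m_j$ we have $Q_0(s_j+a)\ne0$. So there are $m_j$ independent solutions of this form. They converge, because the singularity is regular. The monodromy $T$ is therefore diagonalizable, with $\lambda_j$ of multiplicity $m_j$. Hence for every set $J$ of indices,
\[
\rk\prod_{j\in J}(T-\lambda_j)\le r-\sum_{j\in J}m_j .
\]
These inequalities are closed conditions, and $T$ varies continuously when we move the $s_j$ with the $R_k$ fixed. So they hold for all $s_j$. Taking for $J$ the first $k$ indices with $\lambda_j=\lambda$ gives the rank conditions for $T\in\overline{C_i}$.

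In case (2), let $\Lambda u=0$ and put $w=t^{-1}\Lambda_1u$. Then $\Lambda_1u=tw$ and $w'=-hu$. This is a holomorphic first order system for $(u,u',\dots,u^{(r-2)},w)$, so $u$ is holomorphic at $q$. Case (3) is clear.
\end{proof}

To compare two operators $P$ and $\Lambda$ of order $r$, choose a meromorphic vector field $v$ and scale both so that their leading term is $v^r$. If then $P-\Lambda=c\,v^{r-\mu}+(\text{lower order})$, we say that they \emph{agree below level $\mu$}, and we set
\[
\sigma_\mu(P,\Lambda):=c\,v^{-\mu}.
\]
This meromorphic $\mu$-differential does not depend on $v$. Put $L'_\mu=L_\mu$ for $\mu<r$, and $L'_r=L_r(-\epsilon q)$. These are sheaves of meromorphic $\mu$-differentials, and $L'_1=K_C$.

\begin{lem}\label{lem:adjust}
Let $\Lambda$ be a model at $z$, and let $\sigma$ be a germ of a section of $L'_\mu$ at $z$. Then there is a model $\Lambda'$ that agrees with $\Lambda$ below level $\mu$ and satisfies $\sigma_\mu(\Lambda',\Lambda)=\sigma$.
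\end{lem}

\begin{proof}
At $p_i$, write $\sigma=\sum_{k\ge\gamma_{P^i}(\mu)}c_kt^k(dt/t)^\mu$. For these $k$ we have $\deg Q_k\le r-\mu$ by \eqref{eq:level}. So we may add $\sum c_kt^kQ_k(\vartheta)\vartheta^{r-\mu-\deg Q_k}$ to $\Lambda$.

Elsewhere, write $\sigma=c\,(dt)^\mu$. In case (3), add $c\,\partial_t^{r-\mu}$ to $\Lambda$. In case (2), add $c\,\partial_t^{r-1-\mu}$ to $\Lambda_1$ if $\mu<r$, and add $c/t$ to $h$ if $\mu=r$.
\end{proof}

\subsection{Existence of a differential equation}

\begin{prop}\label{prop:ODE}
Suppose that $H^1(C,L'_\mu)=0$ for $\mu=2,\dots,r$, and that the Fuchs relation
\begin{equation}\label{eq:Fuchs}
\sum_{i,j}m_{i,j}s_{i,j}+\epsilon=(g-1)r(r-1)+\sum_i\sum_{j<k}m_{i,j}m_{i,k}
\end{equation}
holds. Then some operator of order $r$ with rational coefficients is a model at every point of $C$.
\end{prop}

\begin{proof}
Fix a nonzero rational vector field $v$. Start with $P=v^r$ and any choice of models $\Lambda_z$. We treat $\mu=1,\dots,r$ in turn, assuming that $P$ agrees with every $\Lambda_z$ below level $\mu$.

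The germs $\sigma_z=\sigma_\mu(P,\Lambda_z)$ lie in $L'_\mu$ for all but finitely many $z$. Their principal parts define a class in $H^1(C,L'_\mu)$. If this class is zero, there is a rational function $a$ such that $\sigma_z-a\,v^{-\mu}$ lies in $L'_\mu$ for every $z$. Replace $P$ by $P-a\,v^{r-\mu}$, and adjust each $\Lambda_z$ by Lemma \ref{lem:adjust}. Now $P$ agrees with every $\Lambda_z$ below level $\mu+1$. After the step $\mu=r$ we have $P=\Lambda_z$ for all $z$.

The class is zero for $\mu\ge2$ by hypothesis. For $\mu=1$ it lies in $H^1(C,K_C)$, so it is zero if and only if $\sum_z\operatorname{res}\sigma_z=0$. If $v=\phi\,\partial_t$, then
\[
\phi^{-r}v^r=\partial_t^r+\tbinom r2(\phi'/\phi)\,\partial_t^{r-1}+\cdots .
\]
So $P$ contributes $\binom r2(2-2g)$ to the sum of residues. For a model made monic in $\partial_t$, the coefficient of $\partial_t^{r-1}$ has residue $\binom r2-\sum_j\bigl(m_{i,j}s_{i,j}+\binom{m_{i,j}}2\bigr)$ at $p_i$, residue $-\epsilon$ at $q$, and no other poles. Since $\binom r2-\sum_j\binom{m_{i,j}}2=\sum_{j<k}m_{i,j}m_{i,k}$, the vanishing of the total is exactly \eqref{eq:Fuchs}.
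\end{proof}

\subsection{Multiplicative Deligne--Simpson problem}

\begin{lem}\label{lem:perturb}
Suppose that the $C_i$ are multiplicatively generic. If \eqref{eq:DSP} has a solution with $T_i\in\overline{C_i}$, then it has an irreducible solution with $T_i\in C_i$.
\end{lem}

\begin{proof}
Every solution with $T_i\in\overline{C_i}$ is irreducible: otherwise, taking determinants on an invariant subspace would contradict genericity.

Regard the left side of \eqref{eq:DSP}, with $g_iT_ig_i^{-1}$ in place of $T_i$, as a map $\Psi$ from the tuples $(A_k,B_k,g_i)$ to $SL_r(\C)$. We claim that $\Psi$ is a submersion at the given solution, where $g_i=\mathrm{Id}$. After right translation, the differential of the factor $gTg^{-1}$ has image $(1-\Ad T)\mathfrak{gl}_r$. That of $ABA^{-1}B^{-1}$ has image
\[
\Ad(AB)\bigl((1-\Ad A)\mathfrak{gl}_r+(1-\Ad B)\mathfrak{gl}_r\bigr).
\]
Under the trace form, the orthogonal complements are the centralizer of $T$ and the common centralizer of $A$ and $B$. In the product, each image is conjugated by the preceding factors. So a matrix orthogonal to the image of $d\Psi$ commutes with the matrices in the first factor, hence with those in the second, and so on. By Schur's lemma it is scalar. This proves the claim.

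Now replace each $T_i$ by a nearby element of $C_i$, which has the same determinant. By the implicit function theorem, the equation $\Psi=\mathrm{Id}$ still has a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $e$ be the greatest common divisor of all the $m_{i,j}$. Put $\epsilon=0$ if $e=1$, and $\epsilon=1$ if $e>1$.

\smallskip\noindent\textbf{Step 1}: Vanishing of $H^1$.
Given the $OK$ condition, we only need $H^1(C,L_r(-q))=0$ when $e>1$. This follows from $\deg L_r\ge2g$, which we now check. The degree
\[
\deg L_r=r(2g-2)+\sum_i(r-m_{i,1})
\]
is divisible by $e$. For $g=0$, the $OK$ condition makes it at least $-1$, hence at least $0$. For $g=1$, the $OK$ condition makes it positive, hence at least $2$. For $g\ge2$, it is at least $2(2g-2)\ge2g$.

\smallskip\noindent\textbf{Step 2}: The Fuchs relation.
The number $\omega=\prod_{i,j}\lambda_{i,j}^{m_{i,j}/e}$ satisfies $\omega^e=1$. If it had order $e'<e$, then taking each $\lambda_{i,j}$ with multiplicity $e'm_{i,j}/e$ would contradict genericity. So $\omega$ is a primitive $e$-th root of unity.

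An automorphism of the field $\C$, applied to matrix entries, preserves Jordan types, the hypotheses and the conclusion of the theorem. These automorphisms act transitively on the primitive $e$-th roots of unity. We may therefore assume that $\omega=\exp(-2\pi\sqrt{-1}\,\epsilon/e)$.

For any choice of the $s_{i,j}$, the left side of \eqref{eq:Fuchs} then lies in $e\Z$. So does the right side. Changing the $s_{i,j}$ by integers changes the left side by an arbitrary element of $e\Z$, so we can arrange that \eqref{eq:Fuchs} holds.

\smallskip\noindent\textbf{Step 3}: Monodromy.
Proposition \ref{prop:ODE} now provides a differential equation. By Lemma \ref{lem:monodromy}, its solutions form a local system on $C\setminus D$ with local monodromy in $\overline{C_i}$ at $p_i$. This is a solution of \eqref{eq:DSP} with $T_i\in\overline{C_i}$, and Lemma \ref{lem:perturb} finishes the proof.
\end{proof}

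\end{document}
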